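\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}{\sqrt t}

\begin{document}

\title[Hardy spaces and harmonic weights]{Hardy spaces and harmonic weights:\\ a short proof of the atomic decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a doubling metric measure space. Suppose that $h$ is a positive $L$-harmonic function and that the Doob transform of $e^{-tL}$ by $h$ has two-sided Gaussian bounds. Preisner and Sikora proved that, for $h\in RH_\infty$, the maximal Hardy space $H^1_L(X)$ is generated by $L^2$-atoms orthogonal to $h$. We give a short proof in which the only theorem quoted is the Hardy--Littlewood maximal theorem. The argument produces bounded atoms, so it also shows that the atomic space does not depend on the exponent in the size condition.
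\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting}

The space $H^1(\mathbb R^n)$ can be described by the heat maximal function or by atoms of mean zero, see \cite{FS,Stein}. If the Laplacian is replaced by an operator that does not annihilate constants, then a harmonic function should take the place of the constant in the cancellation condition. Results of this kind were obtained in \cite{DP,PSY,PS}. The purpose of this note is to prove the one in \cite{PS} directly.

Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is positive and finite on balls. Balls are open, $r_B$ is the radius of $B$, and $\lambda B$ is the concentric ball of radius $\lambda r_B$. We assume the doubling condition
\begin{equation}\label{doubling}
\mu(\lambda B)\le C\lambda^D\mu(B),\qquad \lambda\ge1 .
\end{equation}
As in \cite{PSY}, we take $\mu(X)=\infty$. Finite measure requires one extra atom and is treated in Section \ref{sec3}.

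Let $L$ be a non-negative self-adjoint operator on $L^2(\mu)$ whose semigroup $T_t=e^{-tL}$ has an integral kernel $T_t(x,y)$. Let $h$ be positive a.e.\ and integrable on balls, and put
\[
d\sigma=h\,d\mu,\qquad d\nu=h^2\,d\mu,\qquad h_B=\sigma(B)/\mu(B).
\]
Our hypotheses on the semigroup are that, for $t>0$ and a.e.\ $x,y$,
\begin{gather}
T_th(x)=h(x),\label{harm}\\
\frac{C^{-1}e^{-d(x,y)^2/(c_1t)}}{\nu(B(x,\st))}\le\frac{T_t(x,y)}{h(x)h(y)}\le\frac{Ce^{-d(x,y)^2/(c_2t)}}{\nu(B(x,\st))}.\tag{ULG$_h$}\label{ULG}
\end{gather}
For $1<q\le\infty$, the reverse H\"older condition $h\in RH_q(\mu)$ means that
\[
\|h\|_{L^q(B,\mu)}\le Ch_B\,\mu(B)^{1/q}\qquad\text{for all balls }B.
\]
We shall also refer to the upper bound
\begin{equation}\tag{UG}\label{UG}
0\le T_t(x,y)\le C\mu(B(x,\st))^{-1}e^{-d(x,y)^2/(c_3t)}.
\end{equation}

Set $M_Lf=\sup_{t>0}|T_tf|$. Suprema of this kind may be taken over rational $t$, since the semigroup is continuous in $L^2$. The space $H^1_L(X)$ is the completion of
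\[
\DD=\{f\in L^2(\mu):M_Lf\in L^1(\mu)\}
\]
in the norm $\|M_Lf\|_{L^1(\mu)}$.

\begin{Defn}
Let $1<s\le\infty$. A $(\mu;h;s)$-atom is a function $a$ that vanishes outside some ball $B$ and satisfies
\[
\|a\|_{L^s(\mu)}\le\mu(B)^{-1+1/s},\qquad \int ah\,d\mu=0 .
\]
The Banach space $H^1_{at}(\mu;h;s)\subseteq L^1(\mu)$ consists of the sums $\sum_k\lambda_ka_k$ of such atoms with $\sum_k|\lambda_k|<\infty$. Its norm is the infimum of $\sum_k|\lambda_k|$.
\end{Defn}

\subsection{The theorem and earlier proofs}

\begin{Sthm}\label{thmA}
Assume \eqref{doubling}, \eqref{harm}, \eqref{ULG}, and $h\in RH_\infty(\mu)$. Then for every $s\in(1,\infty]$ we have $H^1_L(X)=H^1_{at}(\mu;h;s)$, with equivalent norms.
\end{Sthm}

The case $s=2$ is the main theorem of Preisner and Sikora \cite{PS}. They also assume \eqref{UG}, which follows from the other hypotheses by Lemma \ref{lem_weight}. Independence of $s$ is raised as a question in \cite[Section 2]{PS}, and Theorem \ref{thmA} answers it for $h\in RH_\infty(\mu)$. Their variant for $h\in RH_q(\mu)$ is contained in Theorem \ref{thmq} below. We do not discuss their results on duality or on manifolds with ends.

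In \cite{PS} the inclusion $H^1_L(X)\subseteq H^1_{at}(\mu;h;2)$ is deduced from the main theorem of Preisner, Sikora and Yan \cite{PSY}. That theorem rests on weighted tent spaces and on the equivalence of several weighted Hardy spaces. A second route, in \cite[Section 4]{PS}, uses the operator atoms of \cite{HLMMY} and the maximal characterization of Song and Yan \cite{SY}, and hence finite propagation speed for the wave equation. The opposite inclusion uses the H\"older estimate for the kernel from \cite{DP}, which is proved there by subordination and a spectral multiplier lemma. Finally, the embedding of the completion into $L^1(\mu)$ is quoted from \cite{AMM}.

Our proof needs none of these results. After the Doob transform we work with a Markov semigroup $P_t$ and a single maximal function $G$, made of damped averages of $|P_tg|$ over balls. Writing $P_t=P_{t/2}P_{t/2}$ shows that $G$ is controlled by the radial maximal function. Writing $P_t-P_{2t}=(I-P_t)P_t$ shows that $G$ controls the integrals of $g$ against Lipschitz bumps. A Calder\'on--Zygmund decomposition then gives the atoms. For the converse, the lower bound in \eqref{ULG} makes a function of mean zero lose a fixed fraction of a weighted $L^1$-norm at each scale.

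Several of the ideas are borrowed. The use of the Doob transform comes from \cite{DP,PSY}. The passage from the radial maximal function to bumps, and then to atoms, is the classical scheme of \cite{FS,Latter,MS,Uchiyama}, see also \cite[Chapter III]{Stein}. On general doubling spaces it was carried out in \cite{YZ,HHLLYY} by means of Calder\'on reproducing formulae, and averages over balls already play a role in \cite{YZ}. The absorption of a fractional power in Proposition \ref{prop_G} is a device of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, also used in \cite{SY}. The principle that lower heat kernel bounds give regularity goes back to Nash, see \cite{FabesStroock}. We implement it with Doeblin's minorization and a weighted norm, in the manner of Hairer and Mattingly \cite{HM}. Our contribution is the choice of $G$, for which the semigroup law replaces the reproducing formulae, and the resulting direct proof.

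\section{From maximal functions to atoms and back}\label{sec2}

Along with Theorem \ref{thmA} we prove the following statement, in which $q'=q/(q-1)$.

\begin{Thm}\label{thmq}
Assume \eqref{doubling}, \eqref{harm}, \eqref{ULG}, and \eqref{UG}. There is $q_0\in(3,\infty)$, depending only on the constants in \eqref{doubling} and \eqref{ULG}, such that if $h\in RH_q(\mu)$ with $q_0<q<\infty$, then $H^1_L(X)=H^1_{at}(\mu;h;s)$ for all $s\in[q',q]$, with equivalent norms.
\end{Thm}

This range contains the exponent $s=2q/(q+1)$ of \cite[Section 2]{PS}. (In \cite{PS} the volume factor in \eqref{UG} is printed with the exponent $-1/2$. We read this as $-1$, as in \cite{PSY}.)

We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on $s$, $q$ and the constants in the hypotheses. For a doubling measure $\tau$, let $\MM_\tau$ be the uncentred Hardy--Littlewood maximal operator. It is bounded on $L^p(\tau)$ for $1<p\le\infty$, see \cite[Chapter III]{CW}. We denote by $\av u_B=\nu(B)^{-1}\int_Bu\,d\nu$ the average with respect to $\nu$.

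\subsection{Auxiliary results}

The Doob transform of $T_t$ is
\[
P_tg=h^{-1}T_t(hg)=\int p_t(\cdot,y)g(y)\,d\nu(y),\qquad p_t(x,y)=\frac{T_t(x,y)}{h(x)h(y)} .
\]
It is a strongly continuous self-adjoint semigroup on $L^2(\nu)$. The kernel is symmetric and, by \eqref{harm}, has integral one in each variable. Thus $P_t$ is a contraction on $L^1(\nu)$ that preserves integrals. With $g^*=\sup_{t>0}|P_tg|$ we have
\begin{equation}\label{doob}
M_L(hg)\,d\mu=g^*\,d\sigma .
\end{equation}

The measure $\nu$ is doubling, as noted in \cite{PS}. Indeed, integrating the lower bound for $p_{r^2}(x,\cdot)$ over $B(x,5r)$ gives $\nu(B(x,5r))\lesssim\nu(B(x,r))$ for a.e.\ $x$. Every $x_0$ is within distance $r$ of such a point, so $\nu(B(x_0,4r))\lesssim\nu(B(x_0,2r))$. We enlarge $D\ge1$ so that \eqref{doubling} holds for both $\mu$ and $\nu$. Put $c=1/(2c_2)$. Summing the upper bound in \eqref{ULG} over dyadic annuli gives $g^*\lesssim\MM_\nu g$ and
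\begin{equation}\label{moment}
\int_{d(x,y)\ge\ell}d(x,y)\,p_t(x,y)\,d\nu(y)\lesssim\st\,e^{-c\ell^2/t},\qquad\ell\ge0 .
\end{equation}

\begin{Lem}\label{lem_weight}
If $h\in RH_q(\mu)$ for some $q\in[2,\infty]$, then
\begin{equation}\label{three}
h_B\,\sigma(B)\le\nu(B)\lesssim h_B\,\sigma(B),
\end{equation}
the measure $\sigma$ is doubling, and $\sigma(X)=\infty$. If $q=\infty$, then also $\MM_\nu u\lesssim\MM_\sigma u$, and \eqref{UG} holds.
\end{Lem}

\begin{proof}
The two inequalities in \eqref{three} are the Cauchy--Schwarz inequality and the $RH_2$ condition. They say that $\sigma(B)^2$ is comparable to $\mu(B)\nu(B)$, which gives the claims about $\sigma$.

Let $q=\infty$, so that $h\lesssim h_B$ a.e.\ on $B$. Then
\[
\av{|u|}_B\lesssim\frac{h_B}{\nu(B)}\int_B|u|\,d\sigma\le\frac1{\sigma(B)}\int_B|u|\,d\sigma .
\]
Moreover, for a.e.\ $x,y$ and $B=B(x,\st+d(x,y))$,
\[
h(x)h(y)\lesssim h_B^2\le\frac{\nu(B)}{\mu(B)}\lesssim\Big(1+\frac{d(x,y)}{\st}\Big)^D\,\frac{\nu(B(x,\st))}{\mu(B(x,\st))},
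\]
and \eqref{UG} follows from \eqref{ULG}.
\end{proof}

The next lemma is the usual Whitney partition of unity \cite{CW,MS}. We include its proof.

\begin{Lem}\label{lem_W}
Let $\Omega\ne X$ be open and $\rho=d(\cdot,X\setminus\Omega)$. There are countably many balls $B_i=B(x_i,r_i)$, with $r_i=\rho(x_i)/2$, and functions $0\le\eta_i\le\one_{B_i}$ such that
\[
\sum_i\one_{B_i}\lesssim\one_\Omega,\qquad\sum_i\eta_i=\one_\Omega,\qquad\Lip\eta_i\lesssim1/r_i,\qquad r_i<\rho<3r_i\ \text{ on }B_i .
\]
\end{Lem}

\begin{proof}
Take a maximal disjoint family of balls $B(x_i,\rho(x_i)/20)$ with $x_i\in\Omega$. The last assertion holds because $\rho$ is $1$-Lipschitz. Hence the balls $B_i$ that contain a point $x$ have radii comparable to $\rho(x)$, and doubling bounds their number. By maximality, each $x\in\Omega$ satisfies $d(x,x_i)<(\rho(x)+\rho(x_i))/20$ for some $i$, and then $d(x,x_i)<r_i/2$.

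Let $\phi_i=(1-d(\cdot,x_i)/r_i)_+$ and $\Phi=\sum_i\phi_i$, so that $\Phi\ge1/2$ on $\Omega$. Put $\eta_i=\phi_i/\Phi$ on $\Omega$ and $\eta_i=0$ elsewhere. If $x,y\in B_i$, then $\Phi(x)-\Phi(y)$ involves boundedly many $\phi_l$, all with $r_l>r_i/3$. Thus $|\eta_i(x)-\eta_i(y)|\lesssim d(x,y)/r_i$. If $x\in B_i$ and $y\notin B_i$, then $\eta_i(x)\le2\phi_i(x)\le2d(x,y)/r_i$.
\end{proof}

The two propositions below do not use the reverse H\"older condition. For $g\in L^2(\nu)$ define
\[
G(x)=\sup_{B\ni x}\ \sup_{0<t\le r_B^2}\Big(\frac{\st}{r_B}\Big)^{1/2}\av{|P_tg|}_B .
\]
The sets $\{G>\lambda\}$ are open. Also $G\le\MM_\nu g^*\in L^2(\nu)$, so $G$ is finite a.e.

\begin{Prop}\label{prop_G}
Let $g\in L^2(\nu)$ and $\theta=2D/(2D+1)$.

{\rm(a)} Almost everywhere, $|g|\lesssim G\lesssim\big(\MM_\nu[(g^*)^\theta]\big)^{1/\theta}$.

{\rm(b)} If a Lipschitz function $\eta$ vanishes outside a ball $B$, then for every $x\in B$
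\[
|\av{g\eta}_B|\lesssim\big(\|\eta\|_\infty+r_B\Lip\eta\big)\,G(x).
\]
\end{Prop}

\begin{proof}
Fix a ball $B$ of radius $r$, a point $x\in B$, and $0<t\le r^2$. Let $w(y)=\exp(-c\,d(y,B)^2/r^2)$. We have $w\le\exp(-c4^{n-2})$ outside $2^{n-1}B$ for $n\ge2$, while $\av{|P_tg|}_{2^nB}\le(2^nr/\st)^{1/2}G(x)$. Summing over $n$ and using doubling, we get
\begin{equation}\label{key}
\frac1{\nu(B)}\int w\,|P_tg|\,d\nu\lesssim\Big(\frac r{\st}\Big)^{1/2}G(x).
\end{equation}

(a) For $y\in B$, the upper bound in \eqref{ULG} and doubling give
\[
p_{t/2}(y,z)\lesssim(r/\st)^D\nu(B)^{-1}w(z).
\]
Since $P_tg=P_{t/2}P_{t/2}g$, inequality \eqref{key} at time $t/2$ yields
\begin{equation}\label{sup}
\|P_tg\|_{L^\infty(B)}\lesssim(r/\st)^{D+1/2}\,G(x).
\end{equation}
With $r=\st$ this shows that $|P_tg|\lesssim G$ a.e. Letting $t\to0$ we obtain $|g|\lesssim G$.

Next, $|P_tg|\le(g^*)^\theta|P_tg|^{1-\theta}$ and $(D+1/2)(1-\theta)=1/2$. Therefore \eqref{sup} gives
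\[
(\st/r)^{1/2}\av{|P_tg|}_B\lesssim\av{(g^*)^\theta}_B\,G(x)^{1-\theta}.
\]
Take the supremum over $t$ and $B\ni x$. Then divide by $G(x)^{1-\theta}$ at the points where $0<G(x)<\infty$.

(b) If $\eta(y)\ne\eta(z)$, then $y$ or $z$ lies in $B$, so $d(y,z)\ge d(y,B)$. By $P_t1=1$ and \eqref{moment},
\[
|\eta(y)-P_t\eta(y)|\le\int p_t(y,z)\,|\eta(y)-\eta(z)|\,d\nu(z)\lesssim\st\,(\Lip\eta)\,w(y).
\]
Let $t_j=2^{-j}r^2$. Since $P_{t_j}-P_{t_{j-1}}=(I-P_{t_j})P_{t_j}$ and $P_{t_j}g\to g$ in $L^2(\nu)$,
\[
\int g\eta\,d\nu=\int\eta\,P_{r^2}g\,d\nu+\sum_{j\ge1}\int(\eta-P_{t_j}\eta)\,P_{t_j}g\,d\nu .
\]
The first term has modulus at most $\|\eta\|_\infty\nu(B)G(x)$. By \eqref{key}, the $j$-th term of the series has modulus $\lesssim2^{-j/4}\,r(\Lip\eta)\,\nu(B)G(x)$.
\end{proof}

\begin{Prop}\label{prop_tail}
There is $\delta>0$, depending only on the constants in \eqref{ULG}, with the following property. If $b\in L^1(\nu)$ vanishes outside a ball $B$ and $\int b\,d\nu=0$, then
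\[
b^*\lesssim2^{-n\delta}\,\frac{\|b\|_{L^1(\nu)}}{\nu(2^nB)}\qquad\text{a.e.\ on }2^nB\setminus2^{n-1}B,\quad n\ge2 .
\]
\end{Prop}

\begin{proof}
Let $B=B(x_0,r)$ and $d_0=d(\cdot,x_0)$. Write $\|\cdot\|$ for the norm of $L^1(\nu)$, and set $N_R(u)=\|u\|+\|ud_0\|/R$.

Suppose that $N_R(u)<\infty$ and $\int u\,d\nu=0$, and let $Q=B(x_0,R)$. By the lower bound in \eqref{ULG}, there is $\kappa\in(0,1/4]$, independent of $Q$, for which the kernel
\[
p_{R^2}(x,y)-\kappa\,\nu(Q)^{-1}\one_Q(x)\one_Q(y)
\]
is non-negative. Its integral in $x$ is $1-\kappa\one_Q(y)$. Since $\int_Qu\,d\nu=-\int_{X\setminus Q}u\,d\nu$ and $d_0\ge R$ outside $Q$, we get
\[
\|P_{R^2}u\|\le\int|u|(1-\kappa\one_Q)\,d\nu+\kappa\Big|\int_Qu\,d\nu\Big|\le(1-\kappa)\|u\|+2\kappa\,\frac{\|ud_0\|}R .
\]
The triangle inequality and \eqref{moment} give $\|d_0P_{R^2}u\|\le\|ud_0\|+C_1R\|u\|$. Fix $K\ge4$ with $C_1/K\le\kappa/2$, and put $\gamma=1-\kappa/2$. Then $2\kappa+1/K\le\gamma$, so the two estimates combine to
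\[
N_{KR}(P_{R^2}u)\le\gamma N_R(u).
\]

Starting from $u=b$, apply this with $R=r,Kr,\dots,K^{n-1}r$. The total time is at most $(K^nr)^2$, and $N_r(b)\le2\|b\|$. Hence $\|P_tb\|\le2\gamma^n\|b\|$ whenever $\st\ge K^nr$. Defining $\delta$ by $K^{-2\delta}=\gamma$, we conclude that
\[
\|P_tb\|\lesssim(r/\st)^{2\delta}\|b\|,\qquad t>0 .
\]

Now let $\ell=d_0(x)\ge2r$. From $P_tb=P_{t/2}P_{t/2}b$, and directly from \eqref{ULG}, we obtain respectively
\[
|P_tb(x)|\lesssim\frac{(r/\st)^{2\delta}\,\|b\|}{\nu(B(x,\st))},\qquad|P_tb(x)|\lesssim\frac{e^{-c\ell^2/(2t)}\,\|b\|}{\nu(B(x,\st))}.
\]
Their geometric mean and doubling give
\[
|P_tb(x)|\lesssim\Big(\frac r\ell\Big)^\delta\frac{\|b\|}{\nu(B(x,\ell))}\cdot\Big(1+\frac\ell{\st}\Big)^{D+\delta}e^{-c\ell^2/(4t)} .
\]
The factor after the dot is bounded in $t$. If $2^{n-1}r\le\ell<2^nr$, then $2^nB\subseteq B(x,3\ell)$, and the proposition follows.
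\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmq}}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\bf Step 1: decomposition into bounded atoms.} Let $f\in\DD$ and $g=f/h\in L^2(\nu)$. By Proposition \ref{prop_G}(a), Lemma \ref{lem_weight}, the maximal theorem on $L^{1/\theta}(\sigma)$, and \eqref{doob},
\begin{equation}\label{GL1}
\int G\,d\sigma\lesssim\int\big(\MM_\sigma[(g^*)^\theta]\big)^{1/\theta}d\sigma\lesssim\int g^*\,d\sigma=\|M_Lf\|_{L^1(\mu)} .
\end{equation}
In particular, the open sets $\Omega_k=\{G>2^k\}$, $k\in\mathbb Z$, are different from $X$. Let $\rho_k$, $B_{k,i}$, $r_{k,i}$, $\eta_{k,i}$ be given by Lemma \ref{lem_W} for $\Omega_k$. The ball $3B_{k,i}$ contains a point where $G\le2^k$. Proposition \ref{prop_G}(b) for this ball, and doubling, show that
\begin{equation}\label{bump}
|\av{g\eta}_{B_{k,i}}|\lesssim2^k\qquad\text{if }\ 0\le\eta\le\one_{B_{k,i}}\ \text{ and }\ \Lip\eta\lesssim1/r_{k,i}.
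\end{equation}
Define
\[
E_ku=u\one_{X\setminus\Omega_k}+\sum_i\av{u\eta_{k,i}}_{B_{k,i}}\one_{B_{k,i}},\qquad
b_{k,i}=E_{k+1}(g\eta_{k,i})-\av{g\eta_{k,i}}_{B_{k,i}}\one_{B_{k,i}} .
\]
We claim that
\begin{equation}\label{pieces}
\int b_{k,i}\,d\nu=0,\qquad|b_{k,i}|\lesssim2^k\one_{7B_{k,i}},\qquad g=\sum_k\sum_ib_{k,i}\quad\text{a.e.}
\end{equation}

The first assertion holds because $E_{k+1}$ preserves $\nu$-integrals.

For the second, suppose that $B_{k+1,l}$ meets $B_{k,i}$. At a common point we have $r_{k+1,l}<\rho_{k+1}\le\rho_k<3r_{k,i}$. Hence $B_{k+1,l}\subseteq7B_{k,i}$, and \eqref{bump} applies to $\eta_{k,i}\eta_{k+1,l}$ on $B_{k+1,l}$. So all the averages occurring in $b_{k,i}$ are $O(2^k)$. The bound follows, since the balls $B_{k+1,l}$ have bounded overlap and $|g|\lesssim2^k$ a.e.\ outside $\Omega_{k+1}$.

For the third, apply $E_{k+1}$ to $g=g\one_{X\setminus\Omega_k}+\sum_ig\eta_{k,i}$, using dominated convergence on each $B_{k+1,l}$. The first summand is unchanged because $\Omega_{k+1}\subseteq\Omega_k$. Thus
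\[
\sum_ib_{k,i}=E_{k+1}g-E_kg .
\]
By \eqref{bump} and Proposition \ref{prop_G}(a) we have $|E_kg|\lesssim2^k$, so $E_kg\to0$ as $k\to-\infty$. Also $E_kg=g$ outside $\Omega_k$, and $\bigcap_k\Omega_k$ is a null set, so $E_kg\to g$ a.e.\ as $k\to\infty$. This proves \eqref{pieces}.

Since $h\lesssim h_{7B_{k,i}}=\sigma(7B_{k,i})/\mu(7B_{k,i})$ on $7B_{k,i}$, it follows from \eqref{pieces} that $hb_{k,i}$ is a $(\mu;h;\infty)$-atom multiplied by $\lambda_{k,i}=C2^k\sigma(7B_{k,i})$. Moreover,
\[
\sum_{k,i}\lambda_{k,i}\lesssim\sum_k2^k\sigma(\Omega_k)\le2\int G\,d\sigma\lesssim\|M_Lf\|_{L^1(\mu)} .
\]
So $f=\sum_{k,i}hb_{k,i}$ converges absolutely in $L^1(\mu)$. Every $(\mu;h;\infty)$-atom is a $(\mu;h;s)$-atom, and therefore
\begin{equation}\label{one}
\|f\|_{H^1_{at}(\mu;h;s)}\lesssim\|M_Lf\|_{L^1(\mu)},\qquad f\in\DD .
\end{equation}

{\bf Step 2: the maximal function of an atom.} Let $a$ be a $(\mu;h;s)$-atom with ball $B$. By \eqref{UG} we have $M_La\lesssim\MM_\mu a$, so
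\[
\int_{2B}M_La\,d\mu\lesssim\mu(2B)^{1-1/s}\|a\|_{L^s(\mu)}\lesssim1 .
\]
The function $b=a/h$ satisfies $\int b\,d\nu=0$. Since $\|a\|_{L^1(\mu)}\le1$ and $B\subseteq2^nB$,
\begin{equation}\label{mass}
\|b\|_{L^1(\nu)}=\int|a|h\,d\mu\lesssim h_{2^nB},\qquad n\ge0 .
\end{equation}
By \eqref{doob}, Proposition \ref{prop_tail}, and \eqref{three},
\[
\int_{X\setminus2B}M_La\,d\mu\lesssim\sum_{n\ge2}2^{-n\delta}\,\frac{h_{2^nB}\,\sigma(2^nB)}{\nu(2^nB)}\le\sum_{n\ge2}2^{-n\delta}.
\]
Thus $\|M_La\|_{L^1(\mu)}\lesssim1$. Each $T_t$ is bounded on $L^1(\mu)$, by \eqref{UG} and symmetry. Hence $M_Lf\le\sum_k|\lambda_k|M_La_k$ a.e.\ for any atomic sum $f=\sum_k\lambda_ka_k$, and
\begin{equation}\label{two}
\|M_Lf\|_{L^1(\mu)}\lesssim\|f\|_{H^1_{at}(\mu;h;s)},\qquad f\in H^1_{at}(\mu;h;s).
\end{equation}

{\bf Step 3: completion.} By \eqref{one} and \eqref{two}, $\DD$ is a subspace of the Banach space $H^1_{at}(\mu;h;s)$, and the two norms are equivalent on it. It remains to see that $\DD$ is dense. If $s\ge2$, it contains all atoms. If $s<2$, approximate an atom $a$ in $L^s(B,\mu)$ by bounded functions $a_n$ vanishing outside $B$. Then $m_n=\sigma(B)^{-1}\int a_nh\,d\mu\to0$. The functions $a_n-m_n\one_B$ are bounded multiples of atoms, so they lie in $\DD$, and they converge to $a$ in the atomic norm.
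\end{proof}

\begin{proof}[Proof of Theorem \ref{thmq}]
Take $q_0=\max(2D+2,D/\delta)$. Since \eqref{UG} is now assumed, the proof above uses $RH_\infty$ in only three places. We give the replacement for each.

(i) \emph{The estimate \eqref{GL1}.} Let $p=(q-1)/(q-2)$, the exponent conjugate to $q-1$. We have $\int_Bh^{q-1}d\sigma\lesssim h_B^{q-1}\sigma(B)$. H\"older's inequality for $\sigma$ and \eqref{three} then give $\MM_\nu u\lesssim(\MM_\sigma|u|^p)^{1/p}$. The condition $q>2D+2$ means that $\theta p<1$. So \eqref{GL1} holds with $\theta p$ in place of $\theta$.

(ii) \emph{The size of the atoms in Step 1.} With $B=7B_{k,i}$, \eqref{pieces} gives
\[
\|hb_{k,i}\|_{L^q(\mu)}\lesssim2^kh_B\,\mu(B)^{1/q}=2^k\sigma(B)\,\mu(B)^{-1+1/q}.
\]
Hence $hb_{k,i}/\lambda_{k,i}$ is a $(\mu;h;s)$-atom for every $s\le q$.

(iii) \emph{The estimate \eqref{mass}.} For $s\ge q'$, H\"older's inequality gives
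\[
\int|a|h\,d\mu\le\mu(B)^{-1/q}\|h\|_{L^q(2^nB,\mu)}\lesssim2^{nD/q}h_{2^nB}.
\]
The series in Step 2 becomes $\sum_n2^{-n(\delta-D/q)}$, which converges because $q>D/\delta$.
\end{proof}

\section{Spaces of finite measure}\label{sec3}

The assumption $\mu(X)=\infty$ is not repeated in \cite{PS}, but the theorem needs it. If $\mu(X)<\infty$, then $X$ is bounded by doubling, and so it is a ball. In that case $M_Lh=h$ shows that $h\in\DD$, whereas every element of $H^1_{at}(\mu;h;s)$ is orthogonal to $h$. The remedy is the convention customary for such spaces, see e.g.\ \cite{BDL}.

\begin{Prop}
If $\mu(X)<\infty$, then Theorems \ref{thmA} and \ref{thmq} hold once $h/\sigma(X)$ is added to the atoms.
\end{Prop}

\begin{proof}
The new atom lies in $\DD$ and has norm one there, so Steps 2 and 3 are unaffected. In Step 1 let $f\ne0$. Since $P_t$ is injective and $X$ is a ball, $\inf G>0$. Hence there is a least $k_0$ with $\Omega_{k_0}\ne X$. The construction for $k\ge k_0$ gives
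\[
g=E_{k_0}g+\sum_{k\ge k_0}\sum_ib_{k,i}.
\]
The function $E_{k_0}g$ is the sum of a constant and a function of $\nu$-mean zero, both $O(2^{k_0})$. So $hE_{k_0}g$ is a combination of $h/\sigma(X)$ and an atom with ball $X$, with coefficients $O(2^{k_0}\sigma(X))$. Finally, $2^{k_0}\sigma(X)\le2\int G\,d\sigma$ because $\Omega_{k_0-1}=X$, and \eqref{GL1} completes the proof.
\end{proof}

\end{document}
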